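# Wild Automorphisms of Finite Order on Rational Surfaces

Claude

*Autonomous unpublished manuscript*

We classify the minimal actions of a group of order $p$ on a rational surface in characteristic $p$. In the del Pezzo case we find the fixed locus and the quotient, with its singularities, Fano index and fundamental group. We then classify the actions of an arbitrary finite group that preserve a ruling, in every characteristic. In odd characteristic we solve the conjugacy problem for all wild finite subgroups of the plane Cremona group.

## Introduction

Over $\mathbf C$, Zhang [Zh] listed the minimal pairs $(X,G)$ with $X$ a rational surface and $G$ of prime order, and described their quotients. The conjugacy classes of these groups in the Cremona group $\mathrm{Cr}_2$ were determined in [BB], [dF] and [BeB]. Blanc [Bl] treated all cyclic groups, and Dolgachev and Iskovskikh [DI] treated all finite groups. Equations for minimal conic bundles are in [Ts], and birational maps between actions on del Pezzo surfaces are studied in [CTZ].

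In characteristic $p$, a finite group is *wild* if $p$ divides its order. Other groups behave much as they do over $\mathbf C$; see [Do2]. For wild groups the arguments of [Zh] break down, because the action cannot be linearized at a fixed point. Dolgachev [Do1] studied elements of order $p^2$ and excluded order $p^3$. Automorphism groups of del Pezzo surfaces are known from [DD], [DM1] and [DM2].

This note extends Zhang's main theorem to the wild case and then removes the assumption that the order is prime. On conic bundles we use Galois cohomology and Tsen's theorem, as Blanc did for cyclic groups over $\mathbf C$. On del Pezzo surfaces we use the scarcity of fixed points of wild automorphisms, which rules out most Sarkisov links.

The ground field $k$ is algebraically closed. A *pair* $(X,G)$ is a smooth projective rational surface with a faithful action of a finite group. Two pairs are *equivalent* if there is a $G$-equivariant birational map between them. Equivalence classes are thus conjugacy classes of embeddings $G\to \mathrm{Cr}_2(k)$. A pair is *minimal* if every equivariant birational morphism from it to a pair is an isomorphism.

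Put $Y=X/G$ and $Y^0=Y-\operatorname{Sing}Y$. The Fano index $r(Y)$ is the largest $r$ with $-K_Y\equiv rP$ for an ample Cartier divisor $P$. We write $\overline{\mathbf F}_e=\mathbf P(1,1,e)$, and $\pi_1$ is the étale fundamental group.

In characteristic 2, let $S\subset\mathbf P^1$ be a non-empty finite set of even size. We denote by $J_S$ the involution $(t,y)\mapsto(t,f(t)/y)$, where $f$ has odd order exactly at the points of $S$.

**Theorem 1.** *Let $\operatorname{char}k=p$, let $G=\mathbf Z/p$, and let $(X,G)$ be minimal.*

(I) *Suppose $(\operatorname{Pic}X)^G$ has rank $\ge2$. If $p$ is odd, then $X=\mathbf F_e$ with $e\neq1$, and the pair is equivalent to No. 1 of Table 1. If $p=2$, it is equivalent to No. 1 or to some $J_S$ with $|S|\ge4$.*

(II) *The pairs for which $(\operatorname{Pic}X)^G$ has rank 1 are exactly those of Examples 2.1–2.7. Their invariants are given in Table 1.*

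**Table 1**

| No. | $p$ | $K_X^2$ | $X^G$ | $Y$ | $\operatorname{Sing}Y$ | $r(Y)$ | $\pi_1(Y^0)$ |
|---|---|---|---|---|---|---|---|
| 1 | any | 9 | a line | $\overline{\mathbf F}_p$ | $\frac1p(1,1)$ | $(p+2)/p$ | 1 |
| 2 | $\ge3$ | 9 | a point | $K_Y^2=9/p$ | $T_p$ | $3/p$ | $\mathbf Z/p$ |
| 3 | 2 | 8 | the diagonal | $\mathbf P^2$ | none | 3 | 1 |
| 4 | 2 | 2 | support of a divisor $\sim-2K_X$ | $\mathbf P^2$ | none | 3 | 1 |
| 5 | 2 | 1 | support of a divisor $\sim-3K_X$ | $\overline{\mathbf F}_2$ | $A_1$ | 2 | 1 |
| 6 | 3 | 3 | a cuspidal curve $\sim-K_X$ | $\mathbf P^2$ | none | 3 | 1 |
| 7 | 3 | 1 | one or two cuspidal curves $\sim-K_X$ | $\overline{\mathbf F}_3$ | $\frac13(1,1)$ | $5/3$ | 1 |
| 8 | 5 | 1 | a cuspidal curve $\sim-K_X$ | $K_Y^2=5$ | $A_4$ | 1 | 1 |
| 9 | 5 | 5 | a point | $K_Y^2=1$ | $E_8^1$ | 1 | $\mathbf Z/5$ |

Here $E_8^1$ is Artin's notation [Ar]. The minimal resolution of $T_p$ is a star of smooth rational curves with a central $(-2)$-curve. Its three arms have self-intersections
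$$(-2),\qquad \left(-2,-\tfrac{p+1}2\right),\qquad (-2,\dots,-2)\ \ (p-1\text{ terms}).$$
So $T_3$ has type $E_6$. The arms have determinants $2,p,p$, so $T_p$ is not log canonical for $p\geq5$. Over $\mathbf C$ the quotient is always log terminal.

**Corollary 2.** *In characteristic $p$, the conjugacy classes of subgroups of order $p$ in $\mathrm{Cr}_2(k)$ are the following, without repetition:*

1. *the class of $(t,y)\mapsto(t+1,y)$, which contains Nos. 1, 2, 3 and 9;*
2. *for $p=2$, one class $J_S$ for each $PGL_2(k)$-orbit of sets $S$ of even size $\ge4$;*
3. *one class for each isomorphism class of a surface together with its subgroup in Nos. 4–8.*

*The classes in No. 6 are parametrized by $\lambda^4\in k$, and those in No. 8 by $\lambda^6\in k$ (see 2.4 and 2.6). On any pair $(X,\mathbf Z/p)$, every pointwise fixed curve is rational.*

Thus the normalized fixed curve, a complete invariant over $\mathbf C$, distinguishes none of these classes.

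**Corollary 3.** *For any pair $(X,\mathbf Z/p)$, minimal or not, $\pi_1(Y^0)$ is trivial if $X^G$ contains a curve, and is $\mathbf Z/p$ otherwise.*

Now let $G$ be any finite group, and let $p=\operatorname{char}k\ge0$. A *ruled pair* is a pair with a chosen $G$-stable $\mathbf P^1$-fibration. Two ruled pairs are *fibrewise equivalent* if some equivariant birational map respects the fibrations.

The action on the base is a homomorphism $\beta:G\to PGL_2(k)$. Put
$$N=\ker\beta,\qquad B=\beta(G),\qquad L=k(t),\qquad K=L^B.$$
Let $\mathcal R(\beta)$ be the set of faithful actions of $G$ on $L(y)$ inducing $\beta$, modulo conjugation by $PGL_2(L)$. The fibrewise classes with base action $\beta$ are the orbits on $\mathcal R(\beta)$ of the centralizer of $B$ in $PGL_2(k)$.

**Theorem 4.** *Let $\beta:G\to PGL_2(k)$ be any homomorphism from a finite group.*

(I) *$\mathcal R(\beta)$ is non-empty if and only if $N$ occurs in Table 2 and the stated condition holds. In that case $\mathcal R(\beta)$ is in bijection with the set in the last column.*

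(II) *If a ruled pair is not equivalent to an action on a del Pezzo surface, then every ruled pair equivalent to it is fibrewise equivalent to it.*

**Table 2**

| No. | $N$ | Condition | $\mathcal R(\beta)$ |
|---|---|---|---|
| 1 | trivial | none | one point |
| 2 | $\mathbf Z/2$, $p\ne2$ | none | $K^*/K^{*2}$ |
| 3 | $\mathbf Z/n$, $n\ge3$, $p\nmid n$ | $G$ acts on $N$ through $\pm1$ | faithful characters of $N$, up to inversion |
| 4 | $(\mathbf Z/2)^2$, $p\ne2$ | none | lifts to $G$ of $\operatorname{Gal}(K^{\rm sep}/K)\to B$, up to conjugation by $N$ |
| 5 | dihedral of order $2n$, $n\ge3$, $p\nmid n$ | $G$ acts on the rotation subgroup $N_0$ through $\pm1$ | a $K^*/K^{*2}$-torsor for each faithful character of $N_0$ up to inversion |
| 6 | any other subgroup of $PGL_2(k)$ fixing no point of $\mathbf P^1$ | some embedding $N\to PGL_2(k)$ extends to $G$ | homomorphisms $G\to PGL_2(k)$ injective on $N$, up to conjugacy |
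| 7 | $V\rtimes\mu_m$, where $p>0$, $p\nmid m$ and $V\ne0$ is an $\mathbf F_p(\mu_m)$-vector space | $G$ centralizes $N/V$ | pairs $(\chi,\iota)$; if $p=2$ and $m=1$, also the injective $G$-homomorphisms $N\to L^*/L^{*2}$ |

In No. 7, $\chi:N\to k^*$ is a character with kernel $V$. There is a unique one-dimensional $L$-space $L_\chi$ with a semilinear $G$-action on which $N$ acts by $\chi$. The map $\iota:V\to L_\chi$ is an injective $G$-homomorphism, taken modulo $K^*$.

A *product pair* $(\rho_1,\rho_2)$ is $\mathbf P^1\times\mathbf P^1$ with the action given by two homomorphisms $\rho_i:G\to PGL_2(k)$, ruled by the first projection. Call a pair *essential* if $(\operatorname{Pic}X)^G$ has rank 1 and either $K_X^2\le4$ or no point is fixed by all of $G$.

**Theorem 5.** *Suppose that $p=\operatorname{char}k$ is odd and divides $|G|$.*

(I) *Two ruled pairs are equivalent if and only if either they are fibrewise equivalent, or they are fibrewise equivalent to product pairs $P$ and $P'$ satisfying one of the following:*

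- (a) *$P$ and $P'$ become fibrewise equivalent after the factors of one or both are interchanged;*
- (b) *$G$ is isomorphic to a subgroup of $PGL_2(k)$.*

(II) *Every pair is equivalent to a ruled pair or to an essential pair. No essential pair is equivalent to a ruled pair, and equivalent essential pairs are isomorphic, with exactly the following exceptions. In all of them $p=3$ and $X=\mathbf P^2$.*

1. *If $G$ is $\mathfrak A_4$ or $\mathfrak S_4$, the pair is equivalent to a ruled pair.*
2. *If $G$ permutes the vertices of a triangle transitively, the action is equivalent to its dual.*
3. *The two actions of $\mathfrak A_5$ are equivalent.*

**Corollary 6.** *A finite group embeds in $\mathrm{Cr}_2(k)$ if and only if it acts faithfully on a del Pezzo surface or has a homomorphism $\beta$ as in Table 2. In odd characteristic $p$, a finite $p$-group embeds if and only if its Frattini subgroup is elementary abelian.*

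**Remark 7.** (1) The automorphisms in Nos. 4–8 of Table 1 can also be extracted from [DD], [DM1] and [DM2]. We derive them directly. The case $B=1$ of Theorem 4 (I) amounts to the classification of finite subgroups of $PGL_2(L)$, for which see [Be] and [Fa].

(2) Theorem 4 (II) reduces the conjugacy problem, in every characteristic, to groups acting on del Pezzo surfaces. We do not settle that remaining problem for groups of order prime to $p$, or for groups of order greater than 2 when $p=2$.

## §1. Preliminaries

**1.1. Links.** A *Mori pair* is either a del Pezzo surface with invariant Picard rank 1, or a $G$-stable conic bundle with invariant Picard rank 2. Every minimal pair is a Mori pair, and every ruled pair contracts fibrewise to one.

The Sarkisov theorem ([Is], [Co, Appendix], [DI, §7]) factors any equivariant birational map between Mori pairs into isomorphisms, elementary transformations of conic bundles, and *links*. A link is given by a del Pezzo $G$-surface $Z$ of invariant Picard rank 2. Each of the two extremal contractions of $Z$ defines an *end* of the link. It is either a conic bundle structure on $Z$, or the blow-up of one orbit on a pair of rank 1.

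The proof uses only the equivariant contraction theorem, intersection numbers and the Noether–Fano inequality. It applies to any finite group in any characteristic. Fibrewise maps need only elementary transformations, which preserve the set of singular fibres.

If $K_Z^2\le2$, the Geiser or Bertini involution commutes with $G$ and exchanges the two contractions, so the ends are isomorphic. The other possible ends are listed below. A number is the degree of a pair of rank 1, and C is a conic bundle.

| $K_Z^2$ | Ends |
|---|---|
| 8 | (9, C), (C, C) |
| 7 | (9, 8) |
| 6 | (9, 9), (8, C) |
| 5 | (9, C), (8, 6) |
| 4 | (9, 5), (8, 8), (6, 6), (C, C) |
| 3 | (9, 9), (8, 5), (6, 6), (4, C) |

**1.2. Del Pezzo surfaces.** We use the following standard facts, valid in all characteristics ([Dem], [DD], [DM1], [DM2]).

- In degree 6, the complement of the lines is a torus $T$, and the automorphism group is $T\rtimes(\mathfrak S_3\times\mathbf Z/2)$.
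- In degree 5, the complement of the lines is $M_{0,5}$, and the automorphism group is $\mathfrak S_5$.
- In degree $\le5$, the automorphism group embeds in the Weyl group. In degrees 3, 4 and 5 its order has no prime factor greater than 5.
- The Geiser and Bertini double covers are separable, and their involutions act by $-1$ on $K_X^\perp$.

**Lemma 1.3.** *Let $g$ be an automorphism of order $p=\operatorname{char}k$.*

1. *On $\mathbf P^1$, $g$ has exactly one fixed point.*
2. *On $\mathbf P^2$, either $g$ is a transvection and each of its orbits is collinear, or $p\ge3$ and $g$ is a single Jordan block. In the second case it has one fixed point and a unipotent centralizer.*
3. *On the quintic del Pezzo surface, $g$ has no fixed point off the lines if $p=3$, and exactly one if $p=5$.*

*Proof.* Parts (1) and (2) follow from the Jordan form. A fixed point in $M_{0,5}$ is a quintuple on which a projectivity of order $p$ induces the permutation $g$. By (1), this is impossible for a 3-cycle. For a 5-cycle, the quintuple must be $(0,1,2,3,4)$ in the order of the cycle. ∎

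**Lemma 1.4.** *Keep the notation of Theorem 4, and let $K'$ be a reduced quadratic $K$-algebra. The $B$-modules $L^*$ and $(K'\otimes_KL)^*/L^*$ are cohomologically trivial, and so is every $L$-space with a semilinear $B$-action. For each such module $M$, restriction gives*
$$H^1(G,M)=\operatorname{Hom}_G(N,M).$$

*Proof.* By Tsen's theorem, all finite extensions of $K$ have trivial Brauer group. Together with Hilbert 90, this gives cohomological triviality of the multiplicative group in any finite Galois extension of such a field [Se, Ch. X, §7]. Shapiro's lemma extends this to $(K'\otimes L)^*$, and the quotient follows. A semilinear $L$-space is a sum of copies of the free $K[B]$-module $L$. The formula is the inflation–restriction sequence. ∎

## §2. Examples

Here $\operatorname{char}k=p$ and $G=\langle g\rangle$ has order $p$. The invariant Picard rank equals the Picard number of $Y$, which is 1 in each example. Recall that $r(\overline{\mathbf F}_e)=(e+2)/e$.

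**2.1** (No. 1). Let $g(x:y:z)=(x:y:z+x)$. The invariant ring is $k[x,y,z^p-x^{p-1}z]$, so $Y=\overline{\mathbf F}_p$. The fixed locus is $x=0$.

**2.2** (No. 2). Let $p\ge3$ and $g(x:y:z)=(x:y+x:z+2y+x)$. The only fixed point is $(0:0:1)$. Hence $K_Y$ pulls back to $K_X$, and $K_Y^2=9/p$.

A Cartier divisor on $Y$ whose pull-back has degree $n$ has self-intersection $n^2/p$, so $p\mid n$. The image of a general line has $n=p$. Therefore $r(Y)=3/p$.

To find the singularity, put $x=1$, $q=y^2-z$ and $u=y^p-y$. Then $Y$ is the union of $\mathbf A^2=\operatorname{Spec}k[q,u]$ and the image $\ell$ of the line at infinity. In the completion along that line, choose $s=\sqrt q$ with $s/y\to1$. Then $y=s+\xi+O(1/s)$, where $\xi=z/2y$. Thus
$$u=s^p-s+\eta+O(1/s),$$
where $\eta=\xi^p-\xi$ has transcendental residue.

Compactify $\mathbf A^2$ to $\mathbf P(1,2,p)$, giving $q$ and $u$ the weights $2$ and $p$. On the minimal resolution, the boundary is a chain with self-intersections $-2,-1,-2,-\frac{p+1}2$. At the point $u^2=q^p$ of the $(-1)$-curve we have formal coordinates $\tau=1/s$ and $w=u/s^p-1$. Along $\ell$,
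$$w=-\tau^{p-1}+\eta\tau^p+\cdots.$$

So $\ell$ is the last exceptional curve of $p$ successive blow-ups along the branch $w=-\tau^{p-1}$, which is transverse to the boundary. The resulting surface contains a copy of every curve of $Y$, so its map to $Y$ is a morphism. This morphism contracts all boundary curves other than $\ell$, and they form the graph $T_p$.

**2.3** (Nos. 3–5). Let $p=2$. The exchange of the factors of $\mathbf P^1\times\mathbf P^1$ fixes the diagonal and has quotient $\operatorname{Sym}^2\mathbf P^1=\mathbf P^2$.

The Geiser involution of $w^2+q_2w=f_4$ is $w\mapsto w+q_2$. Its quotient is $\mathbf P^2$ and its fixed locus is $q_2=0$.

The Bertini involution of
$$y^2+(a_1x+a_3)y=x^3+a_2x^2+a_4x+a_6$$
has quotient $\overline{\mathbf F}_2$ and fixed locus $a_1x+a_3=0$. In the last two cases each fixed curve maps bijectively to a rational curve, so it is rational.

**2.4** (No. 6). Let $p=3$ and $\lambda\in k$, and put
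$$X:\ w^3-x^2w=y^2z+xz^2+\lambda x^2z,\qquad g:w\mapsto w+x.$$
This cubic is smooth, $Y=\mathbf P^2$, and $X^G$ is the cuspidal cubic $x=0$.

**2.5** (No. 7). Let $p=3$. Take binary forms $a(s,t)\ne0$ and $b(s,t)$, of degrees 2 and 6, such that
$$X:\ y^2=x^3-a^2x+b\quad\text{in }\mathbf P(1,1,2,3)$$
is smooth. A general choice has this property. Let $g:x\mapsto x+a$. Then $Y=\operatorname{Proj}k[s,t,y]=\overline{\mathbf F}_3$, and $X^G$ is $a=0$.

**2.6** (No. 8). Let $p=5$ and $\lambda\in k$, and put
$$X:\ y^2=x^3+\lambda s^4x+s(t^5-s^4t),\qquad g:t\mapsto t+s.$$
This surface is smooth, and $X^G$ is the cuspidal curve $s=0$.

The quotient is $y^2=x^3+\lambda s^4x+su$ in $\mathbf P(1,2,3,5)$. Its only singularity is $s=x=y=0$, of type $\frac15(2,3)=A_4$. So $K_Y$ is Cartier with $K_Y^2=5$, and $r(Y)=1$. The minimal resolution has Picard number 5, so $Y$ has Picard number 1.

**2.7** (No. 9). Let $p=5$, and let $g$ be a 5-cycle acting on the quintic del Pezzo surface. The lines form two orbits, each an anticanonical pentagon without fixed points. By Lemma 1.3, $X^G$ is one point.

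A section of $-K_X$ defining a pentagon is invariant. It descends to a generator of $-K_Y$ near the image of the fixed point. So $Y$ is a rational Gorenstein del Pezzo surface of degree 1 and Picard number 1, and $r(Y)=1$.

By [HW], its one singularity is a rational double point, necessarily of rank 8. The local fundamental group is $\mathbf Z/5$, so the type is $E_8^1$ by [Ar].

## §3. Case: del Pezzo surfaces

**Proposition 3.1.** *Suppose $G=\langle g\rangle$ has order $p=\operatorname{char}k$ and $(\operatorname{Pic}X)^G$ has rank 1. Then the pair is one of Examples 2.1–2.7. The surface with its subgroup has complete invariant $\lambda^4$ in 2.4, and $\lambda^6$ in 2.6.*

*Proof.* Put $d=K_X^2$. If $d=9$, Lemma 1.3 gives No. 1 or No. 2. If $d=8$, then $g$ exchanges the rulings of $\mathbf P^1\times\mathbf P^1$, which gives No. 3.

Let $d\le7$. The sum of the orbit of a $(-1)$-curve is an integral multiple of $-K_X$, so $d\mid p$. Since $K_X^\perp$ has no invariants, $p-1$ divides $9-d$. Hence
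$$p\in\{2,3,5\},\qquad d\in\{1,p\}.$$
If $p=2$, then $g=-1$ on $K_X^\perp$, so $g$ is the Geiser or Bertini involution. If $p=d=5$, we have No. 9.

*The case $p=d=3$.* The nine orbits of lines are invariant plane sections. They cannot all lie in one pencil. Indeed, its axis would be invariant and so not contained in $X$. Resolving the pencil would then give a fibration of Picard number 10 with nine fibres having at least three components each.

Thus $H^0(-K_X)^G$ has dimension 3. We may write $g:w\mapsto w+x$ and $X:\ w^3-x^2w=f(x,y,z)$.

Set $x=1$. We may change $(y,z)$ by affine maps, and change $f$ by $\ell^3-\ell$ with $\ell$ affine linear. The cubic part of $f$ is not a cube, because $X$ has no invariant line. So we can make it $y^2z$. Smoothness forces a non-zero coefficient of $z^2$. After scaling and translating,
$$f=y^2z+z^2+\lambda z+\alpha y.$$
Consider the substitution
$$y\mapsto ay+e,\qquad z\mapsto a^2z-aey+e^2.\tag{1}$$
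For $a=1$ it changes $f$ by $-(e^{1/3}+e^3+\lambda e)y$, modulo terms $\ell^3-\ell$. So we can arrange $\alpha=0$, which gives 2.4.

An isomorphism between two normal forms that respects the subgroups carries $f$ to $\pm f'+\ell^3-\ell$. Comparing cubic terms modulo cubes, and then quadratic terms, shows that it has the form (1) with $a^4=\pm1$. The coefficient of $z$ gives $\lambda'=a^{-2}\lambda$. Every such $a$ occurs with $e=0$, so $\lambda^4$ is a complete invariant.

*The case $d=1$, $p\in\{3,5\}$.* Write
$$X:\ y^2=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in k[s,t].$$
In the anticanonical ring $g$ fixes $y$, because it commutes with the Bertini involution. If $g$ fixes $s$ and $t$, then $g(x)=x+a$ with $a\neq0$. Invariance of the equation gives $p=3$, $a_2=0$ and $a_4=-a^2$. This is 2.5.

Otherwise we may take $g(s)=s$ and $g(t)=t+s$. We may also choose $x$ invariant. For $p=5$, arrange $a_2=0$. For $p=3$, use that the binary quadratic forms are a free, hence injective, $k[G]$-module. Then $a_i\in k[s,u]$, where $u=t^p-s^{p-1}t$.

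Suppose $p=3$. Smoothness forces $u^2$ to occur in $a_6$. Substituting $x=cs^2$ turns the right side into a quadratic form in $s^3$ and $u$, whose discriminant is a cubic polynomial in $c$. At a root of this cubic the form is a square. We obtain an invariant $(-1)$-curve, which is a contradiction.

So $p=5$. Then $a_4$ is a multiple of $s^4$, and $a_6$ is a combination of $s^6$ and $su$. Smoothness forces $su$ to occur, and scaling and translating gives 2.6.

In the chart $s=1$, the isomorphisms between these normal forms that respect the subgroups are
$$(x,y,t)\mapsto(a^2x,\,a^3y,\,a^6t+e),\qquad a^6\in\mathbf F_5^*,\ e\in\mathbf F_5.$$
They replace $\lambda$ by $a^{-4}\lambda$, so $\lambda^6$ is a complete invariant. ∎

**Proposition 3.2.** *Suppose $p=\operatorname{char}k$ is odd and divides $|G|$. A link with $K_Z^2\ge3$ is one of the following:*

- (a) *the change of ruling on a product pair;*
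- (b) *the blow-up of a fixed point of $\mathbf P^2$;*
- (c) *a link to $\mathbf P^2$ centred at a fixed point of a pair of degree 8, or of degree 5 with $p=5$. This fixed point is unique.*

*For $p=3$ there are also:*

- (d) *links centred at an orbit of 3, 4 or 6 points of $\mathbf P^2$;*
- (e) *links centred at an orbit of 1 or 3 points on a pair of degree 6.*

*Proof.* Take $g\in G$ of order $p$. Degrees $K_Z^2=8,7$ give (a), (b) and the first case of (c). On a quadric of invariant rank 1, $g$ acts non-trivially on one factor, and a conjugate of $g$ acts non-trivially on the other. So $G$ has at most one fixed point.

Let $3\le K_Z^2\le6$. Then $p\le5$ by 1.2.

Suppose $p=5$. Degree 6 is impossible by 1.2, and in degree 5 the invariant rank is 1. Neither 27 nor 16 is divisible by 5. So in degree 3 or 4 we can contract $g$-invariant lines until we reach the quintic surface.

The quintic has only one $g$-fixed point, which excludes degree 3. In degree 4, the lattice $(\operatorname{Pic}Z)^g$ has rank 2 and hence equals $(\operatorname{Pic}Z)^G$. This gives the second case of (c).

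Suppose $p=3$. A quartic del Pezzo surface has no automorphism of order 3, since contracting an invariant line would contradict Lemma 1.3 (3). This excludes $K_Z^2=4$ and the ends (4, C).

The ends (8, 5) would need two $g$-fixed points in $M_{0,5}$. The ends (8, C) would need two $g$-fixed points on the quadric with different projections to each factor. Lemma 1.3 excludes both. The remaining entries of 1.1 are (d) and (e). ∎

## §4. Case: a stable ruling

**4.1. Proof of Theorem 4 (I).** We classify semilinear actions of $G$ on $C=\mathbf P^1_L$ that are faithful on $N$. By Dickson's theorem (see [Fa]), $N$ is one of the groups in Table 2. If $N$ fixes no point, it is conjugate over $\overline L$ to a subgroup of $PGL_2(k)$.

*No. 1.* The action descends $C$ to a conic over $K$. This conic is $\mathbf P^1_K$ by Tsen's theorem.

*Nos. 2 and 3.* Suppose more generally that $G$ preserves a reduced subscheme $\operatorname{Spec}L'\subset C$ of degree 2 on which $N$ acts trivially. By descent, $L'=K'\otimes_KL$.

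Any two embeddings of $\operatorname{Spec}L'$ in $C$ differ by an element of $PGL_2(L)$, and the stabilizer of an embedding is $T=L'^*/L^*$. So the actions with a given identification of this subscheme are classified by
$$H^1(G,T)=\operatorname{Hom}_G(N,T),\tag{2}$$
using Lemma 1.4. Faithful actions correspond to injective homomorphisms.

Apply this to the two fixed points of $N$. Changing the identification acts on $T$ by inversion. If $|N|=2$, there is exactly one injection for each étale $K'$, which gives No. 2.

If $|N|=n\ge3$, then $T$ has an element of order $n$ only when $K'$ splits over $L$. In that case $B$ acts on $T[n]\cong\mu_n$ through the quadratic character of $K'$. This character must be the action of $G$ on $N$, which gives No. 3.

*No. 4.* Put $\Gamma=\operatorname{Gal}(K^{\rm sep}/K)$ and $\widetilde G=G\times_B\Gamma$. By descent and Tsen's theorem, our actions correspond to continuous semilinear actions of $\widetilde G$ on $\mathbf P^1_{K^{\rm sep}}$.

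Conjugate $N$ to the standard Klein group. Its centralizer is $N$, and its normalizer is $N\rtimes\operatorname{Aut}N\subset PGL_2(k)$. So the actions are the homomorphisms $\widetilde G\to N\rtimes\operatorname{Aut}N$ which are the identity on $N$, up to conjugation by $N$.

Taking the preimage of $\operatorname{Aut}N$ identifies these with sections of $\widetilde G\to\Gamma$, that is, with lifts $\Gamma\to G$. Lifts exist because $H^2(\Gamma,N)=0$.

*No. 5.* The subgroup $N_0$ is normal in $G$. Its two fixed points have distinct tangent characters $\chi^{\pm1}$, so they are $L$-rational. Put them at $0$ and $\infty$. Then $G$ acts by $y\mapsto c_gy^{\epsilon(g)}$, and $\epsilon:G\to\{\pm1\}$ is its action on $N_0$. This proves that the condition is necessary.

Let $M$ be $L^*$ with the action twisted by $\epsilon$. We need the classes in $H^1(G,M)$ that restrict to $\chi$. We have $G/N_0=B\times N/N_0$, with $B$ identified with $(\ker\epsilon)/N_0$. Lemma 1.4 gives
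$$H^i(G/N_0,M)=H^i(\mathbf Z/2,K^*),$$
where $\mathbf Z/2$ acts by inversion. This group is $K^*/K^{*2}$ for $i=1$ and $\mu_2(k)$ for $i=2$.

The obstruction to extending $\chi$ lies in the second group, which injects into $H^2(N/N_0,M)$. It vanishes there, since the dihedral group $N$ has an action extending $\chi$. Inflation–restriction gives No. 5.

*No. 6.* Over $\overline L$, the action of $N$ is conjugate to some $\rho:N\to PGL_2(k)$. The centralizer of $\rho$ has no non-trivial points. Its Lie algebra $(\mathfrak{pgl}_2)^N$ also vanishes. For $p\ne2$ this is Schur's lemma. For $p=2$ we also use that $N=SL_2(q)$, $q\ge4$, is perfect, so that $H^1(N,k)=0$.

The centralizer is therefore trivial as a group scheme, and the conjugating element is defined over $L$. After conjugation, the matrix of $g\in G$ is the unique element carrying $\rho(n)$ to $\rho(gng^{-1})$ for all $n\in N$. It is therefore constant. The same uniqueness shows that conjugacy over $L$ implies conjugacy over $k$.

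*No. 7.* The group $V$ is normal in $G$ and has a unique geometric fixed point. For odd $p$, this point is the double root of a quadratic equation and so is $L$-rational. For $m>1$, it is also fixed by a non-trivial element of order prime to $p$, so it is separable and again $L$-rational.

If the point is not rational, then $p=2$, $m=1$, and its residue field is $L^{1/2}=K^{1/2}\otimes_K L$. Formula (2) applies, and squaring identifies $T$ with $L^*/L^{*2}$. This gives the second family in No. 7.

If the point is rational, put it at infinity, so that $G$ acts by affine maps. The linear part is a class in $H^1(G,L^*)=\operatorname{Hom}_G(N,k^*)$. It is thus a $G$-invariant character $\chi$, necessarily with kernel $V$. This proves that the condition is necessary, and that $L_\chi$ exists and is unique. The automorphism group of $L_\chi$ is $K^*$.

By Lemma 1.4, the translation part lies in
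$$H^1(G,L_\chi)=H^1(N,L_\chi)^B=\operatorname{Hom}_G(V,L_\chi).$$
The action is faithful exactly when this homomorphism is injective.

For existence, let $\chi$ be the projection to $\mu_m$. Then $\operatorname{Hom}_G(V,L_\chi)$ is a $K$-form of $\operatorname{Hom}_{\mathbf F_p(\mu_m)}(V,L)$. The non-injective maps form finitely many hyperplanes, and $K$ is infinite. So an injective $G$-homomorphism exists. ∎

For a product pair, call $\rho_2$ *movable* if $(\rho_1,\rho_2)$ is fibrewise equivalent to some $(\rho_1,\rho_2')$ with $\rho_2'$ not conjugate to $\rho_2$. Define movability of $\rho_1$ using the other ruling.

**Proposition 4.2.** *Suppose $p=\operatorname{char}k$ is odd and divides $|G|$.*

1. *If $G$ embeds in $PGL_2(k)$, then all product pairs are equivalent.*
2. *Otherwise, no product pair has two movable factors.*

*Proof.* We first make an observation. Suppose both $\rho_j$ are affine, with linear parts satisfying $\chi_1=\chi_2^{p^i}$. The substitution
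$$(t,y)\mapsto(t+cy^{p^i},y)\tag{3}$$
turns the action into another product action. For general $c\in k$, its first factor is faithful.

(1) If one factor is faithful, No. 1 of Table 2 lets us replace the other factor arbitrarily. So all product pairs with a faithful factor are equivalent.

If neither factor is faithful, then $G$ has two distinct minimal normal subgroups. By Dickson's theorem, $G=V\rtimes\mu_m$. Every non-trivial normal subgroup meets $V$, so neither factor kills $V$. Both factors are therefore affine, and their linear parts are Frobenius conjugates of the projection to $\mu_m$. Now apply (3).

(2) Put $N_j=\ker\rho_j$ and $B_j=\rho_j(G)$. Both $N_j$ are non-trivial.

Suppose $\rho_2$ is movable. Composing with an automorphism of the base, we get $h(t)\in PGL_2(L)$ with
$$h(gt)\rho_2(g)=\rho_2'(g)h(t).$$
Conjugating $\rho_2'$, we may assume $h(t_0)=1$ at a general point $t_0$. Then $\rho_2'=\rho_2$ on $N_1$, and $h$ takes values in the identity component $H$ of the centralizer of $\rho_2(N_1)$.

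The cocycle $\rho_2'(g)\rho_2(g)^{-1}=h(gt_0)$ gives a non-trivial class in $H^1(B_1,H)$. In particular $H\ne1$. So $H$ is a one-dimensional torus or unipotent group, and $B_2$ normalizes it. If $B_2$ is wild, then $H$ is unipotent because $p$ is odd, and $\rho_2$ is affine.

Now suppose both factors are movable. One of the $B_j$ is wild, say $B_1$. Then $\rho_1$ is affine and $H^1(B_2,k(\chi_1))\ne0$, where $k(\chi_1)$ is $k$ with the action $\chi_1$. Hence $B_2$ is wild too, and $\rho_2$ is affine.

Write $B_2=V_2\rtimes\mu_m$. The non-vanishing says that $\operatorname{Hom}_{\mu_m}(V_2,k(\chi_1))\ne0$, so $\chi_1=\chi_2^{p^i}$ for some $i$. Then (3) embeds $G$ in $PGL_2(k)$, a contradiction. ∎

## §5. Proofs of the theorems and corollaries

**Proof of Corollary 3.** By purity, $X$ minus a finite set is simply connected. So every connected finite étale cover of $Y^0$ has function field $k(Y)$ or $k(X)$. By purity again, $X\to Y$ is étale over $Y^0$ exactly when no curve is fixed pointwise. ∎

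**Proof of Theorem 1.** Part (II) follows from §2, Proposition 3.1 and Corollary 3.

In (I), $X$ is a conic bundle, and $g$ exchanges the two components of every singular fibre. For odd $p$ there are therefore no singular fibres. So $X=\mathbf F_e$, and minimality gives $e\ne1$.

By Nos. 1 and 7 of Table 2, every ruled action of $\mathbf Z/p$ is fibrewise equivalent to $(t+1,y)$, to $(t,y+1)$, or to some $J_S$ with $p=2$. The first two are equivalent to No. 1 of Table 1. If $|S|=2$, take $f=t$. Then $J_S$ exchanges the coordinates $y$ and $t/y$, so it is linear and is again equivalent to No. 1. ∎

**Proof of Corollary 2.** No. 2 is a translation in the coordinates $(y,q)$ of 2.2, and No. 3 is linear on an affine chart. The link centred at the fixed point of No. 9 leads to $\mathbf P^2$. So these are all equivalent to No. 1.

Every link from a pair in Nos. 4–8 has $K_Z^2\le2$. By 1.1, any Mori pair equivalent to such a pair is isomorphic to it. Proposition 3.1 gives the parameters.

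The involution $J_S$ has the Mori model $uv=f(t)w^2$, on which it exchanges $u$ and $v$. The singular fibres lie over $S$, and $K_X^2=8-|S|$. For $|S|\ge4$, the only link that could change the fibrewise class has $K_Z^2=4$ and ends (C, C).

Represent $Z$ as the plane blown up at $P_1,\dots,P_5$. The two rulings are the lines through $P_5$ and the conics through $P_1,\dots,P_4$. Let $c$ be the cross-ratio of $P_1,\dots,P_4$ on the conic through all five points. The singular fibres of the first ruling have cross-ratio $c$. Those of the second lie at $0,1,\infty,c$.

The involution preserves each singular fibre, so it acts trivially on both bases. Hence the link does not change the orbit of $S$.

Finally, non-rational fixed curves persist under equivariant birational maps, and none of our models has one. For $J_S$, note that $y^2=f(t)$ is a purely inseparable cover of the line. ∎

**Proof of Theorem 4.** Part (I) is 4.1. Under the hypothesis of (II) no link can occur, because the surface $Z$ of a link is del Pezzo. So only isomorphisms and elementary transformations remain. ∎

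**Proof of Theorem 5.** Consider the graph whose vertices are the isomorphism classes of pairs of rank 1 and the fibrewise classes of ruled pairs. Its edges are the links of Proposition 3.2. By 1.1, its connected components are the equivalence classes. We add the edges one type at a time.

*Type (a).* If $G$ embeds in $PGL_2(k)$, apply Proposition 4.2 (1). Otherwise take a shortest path of these edges between two vertices. An interior edge would be a product pair with two movable factors. So the path has at most two edges, by Proposition 4.2 (2). In both cases we obtain exactly the relation in (I).

*Type (b).* These edges join a plane with a fixed point to a ruled pair. If the plane has two fixed points, their pencils of lines are the two rulings of a product pair. So no new ruled pairs become connected.

*Type (c).* A quadric or quintic with a fixed point is joined to a plane by exactly one such edge. No two planes become connected.

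A fixed point on a quintic of rank 1 lies off the lines, since every orbit of lines has at least five members. It therefore exists only for $p=5$, and it does give a link. This proves the theorem for $p\ge5$. From now on let $p=3$.

*Type (d), three points.* The quadratic transformation replaces a monomial matrix by its inverse transpose, so it gives the dual action. If the subgroup fixing the three vertices is non-trivial, the vertices are its only fixed points. The pair is then essential, and we get exception (2).

Otherwise $G\subset\mathfrak S_3$. An element of order 3 has a unique fixed point, which lies off the triangle and is fixed by $G$. Taking this point to be $(1:1:1)$ shows that the action is by permutation matrices, so the edge is a loop.

*Type (d), four points.* Here $G$ is $\mathfrak A_4$ or $\mathfrak S_4$. Each of these groups has a unique faithful action on $\mathbf P^2$, which is irreducible and self-dual. The four points are the fixed points of the elements of order 3, so there is just one such edge. This gives exception (1).

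*Type (d), six points.* The points are in general position. By Lemma 1.3, every element of order 3 is a single Jordan block on both planes. Thus $G$ is a transitive subgroup of $\mathfrak S_6$ with no 3-cycle and no element of order 6. It follows that $G$ is $\mathfrak S_3$, $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$.

Since $SL_3(k)\to PGL_3(k)$ is bijective, both actions come from faithful three-dimensional modules. These modules are free over a Sylow 3-subgroup, so they are projective and indecomposable. For the first three groups such a module is unique up to a character twist, and the edge is a loop.

For $\mathfrak A_5$ there are two such modules. Both are irreducible, and the outer automorphism exchanges them. The Clebsch cubic $e_1=e_3=0$ in $\mathbf P^4$, where the $e_i$ are the elementary symmetric polynomials, is smooth in characteristic 3. As over $\mathbf C$, it has a double-six whose halves are preserved by $\mathfrak A_5$ and exchanged by odd permutations. So it links the two actions, which gives exception (3).

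*Type (e).* The group $G\cap T$ has order prime to 3 and acts freely on the centre of the link, so it is trivial. Hence $G$ is $\mathbf Z/6$, $\mathfrak S_3$ or $\mathfrak S_3\times\mathbf Z/2$.

Its normal subgroup $\langle g\rangle$ of order 3 has a unique fixed point on $T$, because $1-g$ is an isogeny of degree 3. So $G$ fixes this point, and the pair is linked to a quadric. Conversely, a fixed point on a pair of degree 6 and rank 1 lies in $T$ and gives such a link.

On the quadric, $g$ acts non-trivially on both factors, and $G$ fixes its unique fixed point. Projection from that point gives an affine action on $\mathbf A^2$ in which $g$ is a translation. The linear parts form an elementary abelian 2-group. Diagonalizing them gives a product of two affine actions.

All product pairs obtained in this way are already related as in (I). For $\mathfrak S_3$, this is case (b). For the other two groups, a factor on which $g$ acts non-trivially kills the central involution, and this factor is unique up to conjugacy. The other factor is diagonal. So the pair is the trivial class in No. 2 of Table 2. Thus edges of type (e) only attach the pairs of degree 6 with a fixed point to one existing component.

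Every non-essential pair of rank 1 is now joined to a plane, and every plane is essential or joined to a ruled pair. We have accounted for all edges, so (I) and (II) follow. ∎

**Proof of Corollary 6.** The first assertion follows from 1.1 and Theorem 4.

Let $G$ be a $p$-group with Frattini subgroup $\Phi$. If $\Phi$ is elementary abelian, embed $G/\Phi$ in the translations of $\mathbf P^1$ and apply No. 1 or No. 7 of Table 2.

Conversely, suppose $G$ embeds in $\mathrm{Cr}_2(k)$. If it preserves a ruling, then $B$ and $N$ are elementary abelian, and $\Phi\subset N$. This covers actions on $\mathbf P^2$, which have a fixed point, and actions on the quadric.

In the remaining cases $G$ embeds in $W(E_8)$ by 1.2. The non-trivial Sylow subgroups of odd order in $W(E_8)$ are $(\mathbf Z/3\wr\mathbf Z/3)\times\mathbf Z/3$, $(\mathbf Z/5)^2$ and $\mathbf Z/7$. Each has an elementary abelian Frattini subgroup, and this property passes to subgroups. ∎
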